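\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Train Tracks and Tameness for Automorphisms of Reducible 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\def\bdry{\partial}
\def\intr{{\rm int}}

\begin{document}
\maketitle

\begin{abstract}
Carvalho and Oertel classified automorphisms of compact orientable 3-manifolds, with the defect that an automorphism of a reducible manifold has to be factored before the classification applies to it. We remove this defect. Up to isotopy, an automorphism of a reducible manifold either preserves a system of essential spheres, or preserves a Heegaard splitting and a pair of transverse measured laminations. The laminations fill relative to a collection of proper summands, and their growth rate is the one forced by the fundamental group.

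We also settle the Tameness Conjecture of the same authors. It is false for the connected sum of $n$ copies of $S^2\times S^1$ for every $n\ge3$, even if one may pass to powers: an embedded dual lamination can exist only when certain Whitehead graphs are planar. It becomes true if the lamination is allowed to have finitely many null-homotopic closed leaves.
\end{abstract}

\section{Introduction}

The search for a 3-dimensional version of the Nielsen--Thurston classification leads to two kinds of difficulty, one caused by discs and one by spheres. Discs were dealt with by Bonahon \cite{Bon} and Oertel \cite{Oe}, whose invariant laminations were studied further by Carvalho \cite{Ca}. Spheres are the subject of the paper \cite{CO} of Carvalho and Oertel. Their aim is to show that every automorphism is periodic, or decomposes along an invariant surface, or has filling invariant laminations.

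For {\it sphere bodies} (connected sums of $S^2\times S^1$'s), and for connected sums of these with handlebodies, they prove a Train Track Theorem. For other reducible manifolds they write $f=h\circ g$, where $h$ is a product of slides and $g$ preserves the summands, and they classify the two factors. This does not describe the iterates of $f$. Recently Bregman and Tshishiku \cite{BT} showed that finite groups of mapping classes of closed reducible manifolds preserve sphere systems. Our first goal is to treat an arbitrary automorphism without factoring it.

Throughout, $M$ is a compact, connected, orientable 3-manifold, and an {\it automorphism} is a self-homeomorphism, which may reverse orientation. As in \cite{CO}, boundary spheres are capped with balls. We use the Poincar\'e Conjecture freely. A {\it Heegaard splitting} $M=H\cup_FH'$ has two {\it sides}: a handlebody $H$, and a compression body $H'$ with interior boundary $\bdry M$. Preserving a splitting means preserving each side. We write $M_0$ for the complement of an open product neighborhood of $F$, so that $M_0$ is a concentric copy of $H\sqcup H'$.

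Given a finite union $\Sigma$ of disjoint spheres in $M$, let $N(\Sigma)$ be obtained by cutting $M$ on $\Sigma$, capping with balls, and discarding all 3-sphere components. A splitting is {\it adapted} to $\Sigma$ if $F$ meets each sphere transversely in one circle. It then induces a splitting of each component of $N(\Sigma)$. For a loop $\gamma$, let $i(\gamma,\Sigma)$ be the least number of intersections with $\Sigma$ in its free homotopy class. A {\it flat chart} for a 1-dimensional lamination in $M$ is a neighborhood $D^2\times I$ meeting the lamination in a set $C\times I$.

\begin{thm}[Classification Theorem]\label{Main}
Let $f$ be an automorphism of a reducible manifold $M$. After an isotopy, either

1) $f$ preserves a non-empty union of disjoint essential spheres, or

2) $f$ preserves a Heegaard splitting $H\cup_FH'$, adapted to a non-empty system $\Sigma$ of essential spheres, and two transverse measured laminations $(\Lambda,\mu)$, $(\Omega,\nu)$, of dimensions $2$ and $1$, embedded in $M-F$. They have the following properties.
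\begin{enumerate}
\item[a)] There is $\lambda>1$ such that $\mu(f\alpha)=\lambda\mu(\alpha)$ and $\nu(fD)=\nu(D)/\lambda$ for transverse arcs $\alpha$ and discs $D$.
\item[b)] The sides of the induced splitting of $N=N(\Sigma)$ embed disjointly in $M_0$. Their union $Y$ is $f$-invariant, and $f|_Y$ glues up to an automorphism $f_N$ of $N$.
\item[c)] The leaves of $\Lambda$ are planes, and $\Lambda\cup F$ is closed. Every component of $M_0-\Lambda$ is contractible or deformation retracts to a component of $Y$.
\item[d)] The leaves of $\Omega$ are lines, and every point of $\Omega$ has a flat chart. There is a finite set $O$ such that $\Omega\cup Y\cup O$ is closed. In the universal cover, a leaf meets a lift of a sphere of $\Sigma$ at most once.
\item[e)] $\lambda=\max_\gamma\limsup_{n}i(f^n\gamma,\Sigma)^{1/n}$.
\end{enumerate}
\end{thm}

The manifold $N$ may be empty. Property c) is filling in the sense of \cite{CO}. Property e) says that no representative of $f$ stretches loops across $\Sigma$ more slowly than ours does.

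Question 1.11 of \cite{CO} asks whether every automorphism of a reducible manifold has a closed invariant surface with irreducible complement. An invariant Heegaard surface is such a surface. Its bare existence follows from the Reidemeister--Singer theorem, since $F$ and $f(F)$ have the same genus, but this gives no control over the automorphisms of the two sides. The point of Theorem \ref{Main} is that the sides can be made to follow a train track map for the free product $\pi_1(M)$. Such maps were constructed in \cite{CT,FM,Ly}, following Bestvina and Handel \cite{BH}.

We turn to the finite set $O$. Its points are the singular points of the 1-dimensional laminations of \cite{Oe}. A compact lamination is {\it tame} if it is covered by flat charts. The Tameness Conjecture \cite[Conjecture 1.6]{CO} concerns a ``train-track generic'' automorphism of a sphere body. It predicts a representative, preserving the minimal genus splitting and still train-track generic, whose 1-dimensional invariant lamination is tame.

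The lamination in question is {\it dual} to $\Lambda$: it is compact, invariant and transverse to $\Lambda$, and each of its half-leaves meets $\Lambda$. We show that such a lamination often cannot be embedded at all, even wildly. Precise definitions are in Section \ref{Planarity}.

\begin{thm}[Planarity Theorem]\label{Planar}
If a train track automorphism of a handlebody has an embedded dual lamination, then all stable Whitehead graphs of its train track map are planar.
\end{thm}

Combining this with examples of Pfaff \cite{Pf} gives:

\begin{thm}\label{False}
The Tameness Conjecture is false in every sphere body of genus $n\ge3$. There is an automorphism all of whose positive powers are counterexamples.
\end{thm}

The obstruction disappears if some leaves may avoid $\Lambda$. One can then trade each singular point for a closed leaf.

\begin{thm}[Tameness Theorem]\label{Tame}
In case 2) of Theorem \ref{Main}, $f$ can be further isotoped, rel $F\cup Y$ and still preserving $\Lambda$, so that it preserves an oriented 1-dimensional measured lamination $(\Omega^*,\nu^*)$ transverse to $\Lambda$ with the following properties.

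1) $\nu^*(fD)=\nu^*(D)/\lambda$ for transverse discs $D$.

2) Every point of $\Omega^*$ has a flat chart, and $\Omega^*\cup Y$ is closed.

3) There are finitely many closed leaves, each bounding a disc disjoint from $\Lambda$. Every other leaf meets $\Lambda$.
\end{thm}

When $N$ is empty, $\Omega^*$ is compact and tame. The proof applies to every train-track generic automorphism of a sphere body, with no passage to a power.

\subsection*{The Classification}

An automorphism of a compact orientable 3-manifold can now be analyzed as follows. When components are permuted, we use first return maps.

i) If $M$ is reducible and $f$ preserves a system of essential spheres, cut on the system and cap.

ii) If $M$ is reducible and there is no such system, then $f$ has the laminations of Theorem \ref{Main}. What they leave undescribed is $f_N$.

iii) In both cases each resulting component has fewer prime summands than $M$. After finitely many steps we therefore reach irreducible manifolds. These are treated by \cite{Bon}, \cite{Oe} and the characteristic submanifold, as in steps ii), v) and vi) of the classification in \cite{CO}.

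We do not claim that the laminations are unique, or that one representative is optimal for both $f$ and $f^{-1}$. We also leave open whether Theorem \ref{Planar} has a converse. Finally, our automorphisms move $M_0$ inward, while those of \cite{CO} expand outward, so their conventions are ours applied to $f^{-1}$.

\section{Sphere systems and Heegaard splittings}\label{Spheres}

We work smoothly. Let $\pi=\pi_1(M)$, and let $\widetilde M$ be the universal cover. A {\it tree} will be a simplicial tree, not a point, on which $\pi$ acts without inversions, with trivial edge stabilizers and with finite quotient. It is {\it minimal} if it has no proper invariant subtree. An element or subgroup is {\it elliptic} if it fixes a vertex; other elements are {\it hyperbolic}. A {\it morphism} is an equivariant simplicial map taking edges to edges.

A {\it sphere system} $\Sigma$ is a non-empty finite union of disjoint spheres, which may be parallel or inessential. Its preimage in $\widetilde M$ has a dual tree $T(\Sigma)$. A vertex $v$ of the quotient graph corresponds to a {\it piece}, meaning a component of $M$ cut on $\Sigma$. Capping the piece gives a manifold $M_v$. We call $v$ {\it trivial} if $\pi_1(M_v)=1$, that is, if $M_v=S^3$.

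Given an adapted splitting, we cap with balls divided into half-balls. Cutting a compression body on discs yields compression bodies, so we obtain splittings $M_v=H_v\cup_{F_v}H_v'$. Conversely, splittings of the $M_v$ can be summed to give an adapted splitting. We will use twice that $F_v$ is connected and that $\pi_1(F_v)\to\pi_1(M_v)$ is onto.

\begin{lemma}\label{Unique}
Suppose two splittings adapted to $\Sigma$ induce isotopic splittings of every $M_v$. Then they are isotopic by an isotopy preserving $\Sigma$.
\end{lemma}

\begin{proof}
Call the two handlebody sides $K$ and $H$. We may assume they agree near $\Sigma$. Fix $v$, let $b\subset M_v$ be the union of the $r$ capping balls, and let $k_t$ be an isotopy of $M_v$ with $k_0={\rm id}$ and $k_1(K_v)=H_v$.

Let $\mathcal E$ be the space of orientation-preserving embeddings of $b$ in $\intr(M_v)$. Let $\mathcal E'$ consist of those which are transverse to $F_v$ and pull $H_v$ back to $b\cap H_v$. These spaces are homotopy equivalent to the spaces of $r$ distinct points with oriented frames in $M_v$ and in $F_v$, respectively. A path in $\mathcal E'$ extends to an isotopy of $M_v$ preserving $H_v$. As $\mathcal E'$ is connected, we may arrange that $k_1|_b={\rm id}$.

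Now $k_t|_b$ is a loop in $\mathcal E$. Write ${\rm Fr}$ for the oriented frame bundle. By general position, $\pi_1(\mathcal E)=\pi_1({\rm Fr}\,M_v)^r$, and $\pi_1(\mathcal E')$ maps onto $\pi_1({\rm Fr}\,F_v)^r$. Since $\pi_1(F_v)\to\pi_1(M_v)$ and $\pi_1SO(2)\to\pi_1SO(3)$ are onto, so is $\pi_1(\mathcal E')\to\pi_1(\mathcal E)$. Following $k_t$ by an isotopy preserving $H_v$, we can thus make the loop null-homotopic. By isotopy extension with parameters, $k_1$ is then isotopic to the identity rel $b$. These isotopies of the pieces fit together.
\end{proof}

Next we realize the folds of Stallings \cite{St} (see \cite{BF} for group actions) on a fixed Heegaard surface. Suppose $F$ is adapted to $\Sigma$. Let $\alpha\subset F$ be an embedded arc in a piece $P$, joining distinct spheres $S_1,S_2$ of $\Sigma$. Let $Z$ be a thin regular neighborhood in $P$ of $\alpha$ and the two boundary spheres it meets. Then $Z$ is a 3-sphere with three holes; call its third boundary sphere $S$. Replacing $S_1$ and $S_2$ by $S$ is a {\it tubing}.

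The circle $S\cap F$ is a band sum of $S_1\cap F$ and $S_2\cap F$, so $F$ is adapted to the new system. The new dual tree is obtained by a {\it fold}: for each lift of $Z$, the edges dual to the adjacent lifts of $S_1$ and $S_2$ are identified.

\begin{lemma}\label{Fold}
Let $F$ be adapted to $\Sigma_0$, and let $b:T(\Sigma_0)\to T'$ be a surjective morphism.

(a) There is a sequence of tubings $\Sigma_0,\dots,\Sigma_m$ such that $b$ is the composition of the corresponding folds and an isomorphism $T(\Sigma_m)\to T'$. The tubings can avoid any finite subset of $F-\Sigma_0$.

(b) Suppose that $T(\Sigma_0)$ and $T'$ have the same elliptic elements, and that $F_v$ is a sphere for all trivial $v$. Then the last property persists, and each tubing identifies $N(\Sigma_i)$ with $N(\Sigma_{i+1})$, respecting the induced splittings.
\end{lemma}

\begin{proof}
(a) If $b$ is not injective, it identifies two edges with a common vertex. They lie in different orbits, since edge stabilizers in $T'$ are trivial. They determine distinct spheres $S_1,S_2$, and a homotopy class of paths from $S_1$ to $S_2$ in a piece $P$.

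Take any embedded arc in $F\cap P$ between the same boundary spheres of $P$. Dragging the boundary circle $F\cap S_2$ around a loop in this surface keeps the arc embedded, and can change its class by any element of $\pi_1(P)=\pi_1(M_v)$. So the required class contains an embedded arc in $F$, which we may take to miss the finite set. The map $b$ factors through the fold given by this tubing. The number of spheres has dropped, so the process ends.

(b) All the intermediate trees have the same elliptic elements. A fold identifies two vertices $w_1,w_2$ at distance two. If $w_2=\gamma w_1$, then $\gamma$ is hyperbolic, since otherwise it would fix the midpoint and carry one folded edge to the other. If $w_1$ and $w_2$ are fixed by non-trivial elements $\gamma_1$ and $\gamma_2$, then $\gamma_1\gamma_2$ is hyperbolic. In both situations the fold would make a hyperbolic element elliptic. Thus $w_1,w_2$ lie in different orbits, and one of them is trivial.

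The tubing first removes $Z$ from $P$, which changes neither the capped piece nor its splitting. It then glues $Z$ to two distinct pieces, one of them trivial. After capping, this is a connected sum with the genus zero splitting of $S^3$.
\end{proof}

The next two lemmas are versions of the correspondence between sphere systems and trees, due to Hatcher \cite{Ha} for sphere bodies and to Bregman and Tshishiku \cite{BT} for closed manifolds. Assume from now on that $M$ is reducible. Let $M_1,\dots,M_k$ be its irreducible prime summands.

\begin{lemma}\label{Dual}
A minimal tree is dual to a sphere system if and only if every $\pi_1(M_i)$ is elliptic in it. Automorphisms of $M$ permute the conjugacy classes of the groups $\pi_1(M_i)$.
\end{lemma}

\begin{proof}
Choose $\Sigma_*$ with $N(\Sigma_*)=\bigsqcup M_i$. If every $\pi_1(M_i)$ is elliptic in $T$, there is an equivariant map $T(\Sigma_*)\to T$ taking edges to segments or vertices. It is onto by minimality. After deleting the spheres dual to collapsed edges and adding parallel copies of the others, it is a morphism. Lemma \ref{Fold}(a) shows that $T$ is dual to a sphere system.

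Conversely, $\pi_2(M_i)=0$, so the lifts of $\Sigma_*$ generate $H_2(\widetilde M)$. A loop of infinite order in the holed $M_i$ lifts to a proper line missing these spheres. The line has intersection number zero with every sphere in $\widetilde M$, so the loop is not hyperbolic in any $T(\Sigma)$. A finitely generated group of elliptic elements is elliptic.

Applying this to $f^{\pm1}(\Sigma_*)$ shows that $f_*$ and $f_*^{-1}$ take each $\pi_1(M_i)$ into a conjugate of some $\pi_1(M_j)$. Distinct vertex stabilizers meet trivially, and the last statement follows.
\end{proof}

\begin{lemma}\label{Isotopic}
Suppose $M\ne S^2\times S^1$. Any equivariant isomorphism $T(\Sigma)\to T(\Sigma')$ of minimal trees is induced by an isotopy of $M$ carrying $\Sigma$ to $\Sigma'$.
\end{lemma}

\begin{proof}
Minimality makes all the spheres essential. The two systems give equivariant maps from $\widetilde M$ to the same tree. Let $S,S'$ be the lifted spheres dual to one edge, and let $X,X'$ be their corresponding sides. The straight-line homotopy between the two maps carries a compact fundamental domain into a finite subtree. Only finitely many translates of this subtree contain the given edge. Hence $X$ and $X'$ agree outside a compact set.

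The boundary of $\widetilde M$ has no compact component, since such a component would be a sphere. So $X$ and $X'$ contain the same components of $\bdry\widetilde M$. It follows that $S$ and $S'$ are homologous, and hence homotopic.

Laudenbach's theorem \cite{La1,La2} says that two systems of essential, pairwise non-parallel spheres which are homotopic, sphere by sphere, are ambient isotopic. Families of parallel spheres correspond to chains of edges joined at trivial vertices of valence two, so their sizes match. Thus $\Sigma$ is isotopic to $\Sigma'$.

It remains to see that an equivariant automorphism of a minimal tree is the identity. Its fixed set or its axis is $\pi$-invariant, and is therefore the whole tree. In the second case $\pi$ acts on a line by translations, so $\pi=\mathbb Z$ and $M=S^2\times S^1$.
\end{proof}

\section{Realizing maps of trees}\label{Realizing}

Fix an automorphism $f$ and a lift $\tilde f$, and define $\Phi\in{\rm Aut}(\pi)$ by $\tilde f\gamma=\Phi(\gamma)\tilde f$.

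\begin{defn}
Let $T$ be a minimal tree in which every $\pi_1(M_i)$ is elliptic, and whose non-trivial vertex stabilizers are permuted by $\Phi$. A {\it tree representative} of $f$ is a map $a:T\to T$ with $a\gamma=\Phi(\gamma)a$ which takes vertices to vertices and maps each edge homeomorphically onto a segment.
\end{defn}

We also write $a$ for the induced map of the graph $G=T/\pi$. It permutes the non-trivial vertices of $G$.

Suppose $T=T(\Sigma)$ and $F$ is adapted to $\Sigma$. Then $\Sigma\cap M_0$ consists of two discs for each edge of $G$. Thicken them to 1-handles $D^2\times[0,1]$, whose union we call $U$, and let $B$ be the closure of $M_0-U$. Over each vertex $v$ lie two components of $B$, which are copies of $H_v$ and $H_v'$. Let $Y$ be a smaller concentric copy of the components over non-trivial vertices. Interiors of these sets are taken relative to $M$. The following is a variant of the fitted diffeomorphisms of Smale and of Shub and Sullivan \cite{SS}.

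\begin{defn}
The automorphism $f$ is {\it in standard form over $a$} if the following hold.
\begin{enumerate}
\item[(S1)] $f$ preserves the splitting, $f(M_0)\subset\intr(M_0)$, and every point of $M-F$ has an iterate in $M_0$.
\item[(S2)] $f(B)\subset\intr(B)$. Each handle meets $f^{-1}(U)$ in finitely many disjoint cylinders $D^2\times J$, with $J\subset(0,1)$. On each of them $f(z,t)=(\psi(z),\ell(t))$, where $\psi$ is a contracting similarity into $\intr(D^2)$ and $\ell$ is an affine map onto $[0,1]$. The lift $\tilde f$ carries a handle over an edge $\varepsilon$ of $T$ across the handles over $a(\varepsilon)$, in order.
\item[(S3)] $f(Y)=Y$, and $f|_Y$ glues up to an automorphism of $N(\Sigma)$. The components of $B$ over trivial vertices are balls. On those over periodic vertices, the first return map is $x\mapsto\kappa x$ in suitable coordinates, with $0<\kappa<1$, possibly followed by a reflection in a plane. If $O$ is the set of their centers, then $\bigcap_n f^n(B)=Y\cup O$.
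\end{enumerate}
\end{defn}

\begin{thm}[Realization Theorem]\label{Realize}
Suppose $M\ne S^2\times S^1$ is reducible and $a$ is a tree representative of $f$. Then $f$ is isotopic to an automorphism in standard form over $a$.
\end{thm}

\begin{proof}
We first find the invariant splitting. By Lemma \ref{Dual}, $T=T(\Sigma)$ for some $\Sigma$. Choose an adapted splitting in which $F_v$ is a sphere for trivial $v$, and has one and the same genus for all non-trivial $v$.

Subdivide $T$ at the preimages of vertices under $a$. The result is dual to a system $\Sigma_0$ of parallel copies of the spheres of $\Sigma$, and
$$\tilde f^{-1}\circ a:T(\Sigma_0)\to T(f^{-1}\Sigma)$$
is a surjective morphism between trees with the same elliptic elements. Mark a point of $F$ in each non-trivial piece of $\Sigma_0$. Lemma \ref{Fold} gives tubings $\Sigma_0,\dots,\Sigma_m$ avoiding the marked points. By Lemma \ref{Isotopic} we can isotope $f$ so that $f(\Sigma_m)=\Sigma$, and so that $a$ is the composition of the folds with the map $T(\Sigma_m)\to T$ induced by $\tilde f$.

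Now $F$ and $f(F)$ are both adapted to $\Sigma$. By Lemma \ref{Fold}(b), they induce splittings of each $M_v$ of equal genus, and this genus is zero for trivial $v$. The Reidemeister--Singer theorem says that two splittings of a compact orientable 3-manifold, with the boundary on the same side, have a common stabilization (see \cite{Sch}). So there is an $s$ such that, for every non-trivial $v$, the two splittings of $M_v$ become isotopic after $s$ stabilizations of each.

Stabilize $F$ exactly $s$ times near each marked point. This does not disturb the tubings. Every non-trivial piece of $\Sigma$ contains one marked point, and so does every non-trivial piece of $\Sigma_m$. Thus both $F$ and $f(F)$ have been stabilized $s$ times in every non-trivial piece of $\Sigma$. By Lemma \ref{Unique}, we can isotope $f$, keeping $f(\Sigma_m)=\Sigma$, until it preserves the splitting. Capping gives a splitting-preserving homeomorphism $N(\Sigma_m)\to N(\Sigma)$. With the identifications of Lemma \ref{Fold}(b), this is an automorphism $f_N$ of $N(\Sigma)$.

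Next let $X$ be either side. The new disc of $\Sigma_{i+1}\cap X$ consists of parallel copies of two old discs, joined by a half-tube which lies close to $F$. Push $X$ off a collar of $F$ containing the half-tube, and slide the two old discs to their parallel copies. This gives an embedding $\iota_i:X\to X$, isotopic to the identity through embeddings and transverse to $\Sigma_{i+1}$, with $\iota_i^{-1}(\Sigma_{i+1})=\Sigma_i\cap X$. Its lift acts on discs as the fold acts on edges. On the non-trivial pieces it is isotopic to the identification of Lemma \ref{Fold}(b). Therefore $j=f\circ\iota_{m-1}\circ\dots\circ\iota_0$ is an embedding of $X$ isotopic to $f|_X$, which we may assume misses $F$, and
\begin{equation}\label{Discs}
j^{-1}(\Sigma)=\Sigma_0\cap X .
\end{equation}
The lifted discs are mapped according to $a$.

We now straighten $j$. Identify $H\sqcup H'$ with $M_0$, so that the discs of $\Sigma_0\cap M_0$ are level discs inside $U$. The $j$-preimage of a thin product neighborhood of $\Sigma\cap M_0$ is a thin product neighborhood of these discs. Follow $j$ by an isotopy stretching the former neighborhood onto $U$. Uniqueness of tubular neighborhoods, and of embeddings of disjoint discs in a disc, then gives (S2) for $j$.

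Let $v$ be a periodic vertex, and let $B_v$ be a component of $B$ over it. If $v$ is non-trivial, the embedding $j:B_v\to\intr(B_{a(v)})$ is isotopic to $f_N$ followed by a contraction of the collar of $Y$ toward $Y$. If $v$ is trivial, it is isotopic to a similarity of balls, by the disc theorem. Realize these isotopies by composing $j$ with an ambient isotopy supported in $\intr(B)$. This is possible because $a$ is injective on periodic vertices, and it does not affect (S2). A point with an infinite backward orbit in $B$ lies over periodic vertices at all times, so we obtain (S3).

Finally, isotope $f$ rel $F$ so that it pushes the product neighborhood of $F$ away from $F$ on both sides, as in (S1). Then $f|_{M_0}$ and $j$ are isotopic embeddings into $\intr(M_0)$. Composing $f$ with an ambient isotopy supported in $\intr(M_0)$ makes them equal and retains (S1).
\end{proof}

\begin{remark}\label{General}
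One may take $a$ to be a relative train track map \cite{CT,Ly} whose vertex groups are the $\pi_1(M_i)$. A single representative of $f$ then displays all strata at once, and $f_N$ is an automorphism of $\bigsqcup M_i$.

Note also that the straightening needs only a relation of the form (\ref{Discs}). For a sphere body, this is what an admissible disc system in the sense of \cite{CO} provides. So the inverse of a train-track generic automorphism can be put in standard form by an isotopy rel $F$.
\end{remark}

\section{Invariant laminations, the Classification Theorem}\label{Laminations}

The {\it transition matrix} $(m_{e'e})$ of a tree representative records how often $a(e)$ crosses $e'$, for edges $e,e'$ of $G$. We call $a$ an {\it irreducible train track map} if this matrix is irreducible and every iterate of $a$ is injective on every edge of $T$. Its {\it growth rate} $\lambda$ is the Perron--Frobenius eigenvalue. The construction below follows the idea of \cite{Oe}; the standard form makes it explicit.

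\begin{proposition}\label{Lam}
If $f$ is in standard form over an irreducible train track map with $\lambda>1$, then it has laminations as in case 2) of Theorem \ref{Main}.
\end{proposition}

\begin{proof}
Property b) is part of (S3). Put
$$\Lambda_0=\bigcap_{n\ge0}f^{-n}(U),\quad \Omega_0=\bigcap_{n\ge0}f^{n}(U),\quad
\Lambda=\bigcup_{n\ge0}f^{-n}(\Lambda_0),\quad \Omega=\bigcup_{n\ge0}f^{n}(\Omega_0).$$
Both unions are increasing, so $\Lambda$ and $\Omega$ are invariant. By (S2), irreducibility and $\lambda>1$, each handle meets $\Lambda_0$ in $D^2\times C$ and $\Omega_0$ in $C'\times[0,1]$, where $C\subset(0,1)$ and $C'\subset\intr(D^2)$ are Cantor sets. An orbit which enters $B$ stays there. Hence $\Lambda\cap M_0=\Lambda_0$ and $\Omega\cap U=\Omega_0$. In particular the two sets are transverse.

The open sets $f^{-n}(\intr(M_0))$ exhaust $M-F$, so $\Lambda$ is a lamination closed in $M-F$. Each leaf is a union of discs, each contained in the interior of the next, and is therefore a plane. A component of $M_0-\Lambda$ is a piece of a handle, or a component of $B$ with stubs of handles attached. This proves c).

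Every point of $\Omega$ has a backward iterate in the interior of $U$, which provides a flat chart. Each leaf is a union of arcs $f^n(\{z_n\}\times[0,1])$, each contained in the interior of the next. A lift of such an arc crosses the lifted spheres in the order given by a path $a^n(\varepsilon)$, and this path is embedded in $T$. Also $\Omega\cup Y\cup O=\bigcap f^n(M_0)$, which is compact. This proves d).

Choose positive vectors $x,y$ with $\sum_{e'}m_{e'e}x_{e'}=\lambda x_e$ and $\sum_em_{e'e}y_e=\lambda y_{e'}$. A component $K$ of $U\cap\dots\cap f^{-n}(U)$ is a cylinder in a handle over some edge $e$. Its image $f^n(K)$ is a tube running through a handle over some edge $e'$. Give the discs of $\Lambda_0$ in $K$ total mass $\lambda^{-n}x_{e'}$, and give the arcs of $\Omega_0$ in $f^n(K)$ total mass $\lambda^{-n}y_e$. The eigenvector equations make these masses consistent as $n$ increases. They define measures on the Cantor sets which scale as in a), and the scaling rule extends them to $\Lambda$ and $\Omega$.

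For e), recall that $i(\gamma,\Sigma)$ is the translation length of $\gamma$ in $T$. Giving the edges lengths $x_e$ changes translation lengths by a bounded factor, and makes $a$ stretch every edge by $\lambda$. So $i(f^n\gamma,\Sigma)=O(\lambda^n)$. For large $p$, the segment $a^p(\varepsilon)$ contains two edges in one orbit which it traverses in the same direction. The element $\gamma$ carrying one to the other is hyperbolic, and each turn of its axis is a translate of a turn of $a^p(\varepsilon)$. Every $a^n$ is therefore injective on the axis, so $\Phi^n(\gamma)$ has translation length $\lambda^n$ times that of $\gamma$.
\end{proof}

A {\it proper free factor system} of $\pi$ is the set of conjugacy classes of non-trivial vertex stabilizers of a minimal tree. These systems are ordered by inclusion of subgroups, and ascending chains are finite by the theorems of Grushko and Kurosh. We use the following theorem of Francaviglia and Martino \cite[Theorem 8.24]{FM}, in the form recorded in \cite[Section 4.4]{HM}.

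\begin{thm}\label{Tracks}
If $\mathcal A$ is a maximal $\Phi$-invariant proper free factor system, then there is a $\Phi$-equivariant irreducible train track map of a minimal tree whose system of vertex stabilizers is $\mathcal A$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{Main}]
The essential sphere in $S^2\times S^1$ is unique up to isotopy, so assume $M\ne S^2\times S^1$. By Lemma \ref{Dual}, the groups $\pi_1(M_i)$ form a $\Phi$-invariant proper free factor system. Enlarge it to a maximal one. Theorem \ref{Tracks} gives a tree representative $a:T\to T$ which is an irreducible train track map, and $T=T(\Sigma)$ for a system of essential spheres.

If $\lambda>1$, apply Theorem \ref{Realize} and Proposition \ref{Lam}. If $\lambda=1$, the transition matrix is a permutation matrix. Then $a$ takes edges to edges and distinct orbits of edges to distinct orbits. It has no folds, so it is an isomorphism. Hence $T(\Sigma)$ and $T(f^{-1}\Sigma)$ are equivariantly isomorphic, and Lemma \ref{Isotopic} puts us in case 1).
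\end{proof}

\section{Dual laminations, the Planarity Theorem}\label{Planarity}

We describe the setting without assuming standard form. Let $g$ be an automorphism of a handlebody $H$, and let $H_0$ be a concentric handlebody with $g(H_0)\subset\intr(H_0)$. Suppose $H_0$ is divided into balls and 1-handles $D^2\times[0,1]$. Let $\Lambda$ be a $g$-invariant lamination meeting $H_0$ in sets $D^2\times C$, one in each handle, with $C\subset(0,1)$ a Cantor set. We assume that $\Lambda$ has a non-atomic transverse measure $\mu$ of full support, with $\mu(g\alpha)=\lambda\mu(\alpha)$ and $\lambda>1$.

Collapse each disc of $\Lambda\cap H_0$, and the closure of each component of $H_0-\Lambda$, to a point. This gives a map $q:H_0\to G$ to a graph, metrized by $\mu$, and a map $a:G\to G$ with $qg=aq$. We call $g$ a {\it train track automorphism} if $a$ lifts to an irreducible train track map of the universal cover of $G$. The train-track generic automorphisms of \cite{CO} are, up to inversion, those which are also {\it generic}: pseudo-Anosov on $\bdry H$ and without closed reducing surfaces.

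The map $a$ acts on the directions at vertices. The {\it stable Whitehead graph} $W(v)$ of a periodic vertex $v$ has the periodic directions at $v$ as its vertices. Two of them are joined when the turn they form is crossed by some path $a^n(e)$.

\begin{defn}
An {\it embedded dual lamination} is a non-empty compact $g$-invariant set $L\subset\intr(H_0)$, which is abstractly a 1-dimensional lamination, such that

1) near each point where a leaf meets $\Lambda$, the handle coordinate $t$ is injective on the leaf, and

2) every half-leaf meets $\Lambda$.
\end{defn}

We ask for no flat charts and no measure, and we allow parallel leaves. The leaves of the 1-dimensional lamination of \cite{Oe,CO} follow bi-infinite edge paths of $G$, transversely to $\Lambda$. So however its singular points are resolved, an embedded version of it satisfies this definition.

The idea of the proof is the following. Leaves pass a periodic vertex at infinitely many depths. For two turns, compactness forces the linking of two deep leaves to be the same whichever of them is deeper. Exchanging their depths should, however, change the linking by the number of crossings in a projection. This is a form of van Kampen's obstruction, which we isolate first.

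Let $W$ be a finite simple graph, with its vertices $i$ placed at distinct points $x_i$ on the boundary of a ball $\beta\subset S^3$. Edges are {\it independent} if they have no common vertex. For each edge $e$, choose an arc $\rho_e$ joining its ends outside $\beta$, these arcs having disjoint interiors. Suppose $e,e'$ are independent, and $\sigma,\sigma'$ are disjoint paths in $\beta$ joining the ends of $e$ and $e'$. Let ${\rm lk}(\sigma,\sigma')\in\mathbb Z/2$ be the linking number of $\sigma\cup\rho_e$ and $\sigma'\cup\rho_{e'}$. It is unchanged by homotopies rel endpoints which keep the two paths disjoint.

\begin{lemma}\label{Kampen}
Let $s_i$ be paths in $\beta$ from an interior point $o$ to the points $x_i$, and put $s_e=s_i\cup s_j$ for $e=\{i,j\}$. For each edge $e$, let $\alpha_e$ be a path in $\beta$ which joins the ends of $e$, and misses $o$ and every $s_k$ with $k\notin e$. Suppose that
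$$\delta(e,e')={\rm lk}(\alpha_e,s_{e'})+{\rm lk}(s_e,\alpha_{e'})$$
vanishes for all independent $e,e'$. Then $W$ is planar.
\end{lemma}

\begin{proof}
Take $\beta$ round with center $o$, and put the paths in general position. We claim that $\delta$, whether or not it vanishes, gives the parities of the crossings of independent edges in some drawing of $W$ on $S^2$.

Suppose first that the $s_i$ are radii. Project the $\alpha_e$ radially to obtain a drawing. For independent $e,e'$, push $\alpha_e$ and $\alpha_{e'}$ radially to spheres of radii $r$ and $r'$, with radial segments at their ends. If $r'<r$, the second path is homotopic to $s_{e'}$ in the complement of the first, so the linking number is ${\rm lk}(\alpha_e,s_{e'})$. If $r<r'$, it is ${\rm lk}(s_e,\alpha_{e'})$. As $r$ passes $r'$, it changes once for each crossing. This proves the claim for radii.

In general, connect the radii to the given $s_i$ by a generic homotopy. The function $\delta$ changes only when some $s_k$ passes through some $\alpha_e$ with $k\notin e$. Then $\delta(e,e')$ changes for exactly those $e'$ which contain $k$. The same change is produced in a drawing by pulling the edge $e$ over the vertex $k$. The claim follows.

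So $W$ has a drawing in which any two independent edges cross an even number of times. The Hanani--Tutte theorem \cite{Tu} says that such a graph is planar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Planar}]
Let $L$ be an embedded dual lamination, let $v$ be periodic, and put $W=W(v)$. The set $P=q^{-1}(v)$ is a ball. It meets $\Lambda$ in its frontier in $H_0$, which consists of a disc $D_d$ for each direction $d$ at $v$. For an edge $e=\{i,j\}$ of $W$, an {\it $e$-arc} is an arc of a leaf of $L$ which runs in $P$ from $D_i$ to $D_j$, and whose interior misses $\Lambda$.

We first find $e$-arcs at all depths. Take a short arc $\sigma$ of a leaf, crossing $\Lambda$ and with $t$ injective on it. Then $q(\sigma)$ is a non-degenerate interval in an edge of $G$. Some iterate of this interval covers an edge. By irreducibility, there are an $N$ and a point $y$ in its interior at which $a^N\circ q(\sigma)$ crosses the turn $e$. Thus
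$$\alpha_e^0=g^N(\sigma\cap q^{-1}(y))$$
is an $e$-arc. Since $y$ is not a vertex and $a$ maps vertices to vertices, $\alpha_e^0$ is disjoint from $g^{N'}(P)$ for all $N'\ge N$.

Choose a power $h=g^r$, with $r$ exceeding all these $N$, such that $a^r$ fixes $v$ and its periodic directions. Then $h(P)\subset P$, and $h(D_i)\subset D_i$ for each vertex $i$ of $W$. As $\Lambda$ is invariant, each $\alpha^n_e=h^n(\alpha_e^0)$ is an $e$-arc, and
\begin{equation}\label{Depth}
\alpha_e^n\subset h^n(P)-h^{n+1}(P).
\end{equation}

Next we show that a subsequence of the $\alpha^n_e$ converges uniformly to an $e$-arc. We may assume that the initial points converge to a point $x\in L\cap D_i$. By conditions 1) and 2), the leaf through $x$ contains a path $\gamma:[-\epsilon,1+\epsilon]\to L$ as follows: $\gamma(0)=x$, $\gamma(1)\in\Lambda$, the part $\gamma((0,1))$ lies in $P-\Lambda$, and $\gamma(t)\notin P$ for $t\notin[0,1]$.

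By the local product structure of $L$, there are leaf paths $\gamma_n$ converging uniformly to $\gamma$, with $\gamma_n(0)$ the initial point of $\alpha_e^n$. For large $n$ both ends of $\gamma_n$ lie outside $P$. Hence $\alpha^n_e$ is the part of $\gamma_n$ between $0$ and some $t_n$. Any limit $t$ of the $t_n$ has $\gamma(t)\in D_j$, which forces $t=1$. So $\alpha^n_e$ converges to the $e$-arc $\alpha_e^\infty=\gamma|_{[0,1]}$. Take one subsequence which works for all $e$.

Collapse each $D_i$ to a point $x_i$. This turns $P$ into a ball $\beta$ as in Lemma \ref{Kampen}. For independent $e,e'$, the arcs $\alpha_e^\infty$ and $\alpha_{e'}^\infty$ are disjoint, because $L$ is embedded. We can therefore fix $n<m$ in the subsequence so large that, for all independent $e,e'$,
\begin{equation}\label{Same}
{\rm lk}(\alpha^n_e,\alpha^m_{e'})={\rm lk}(\alpha^\infty_e,\alpha^\infty_{e'})={\rm lk}(\alpha^m_e,\alpha^n_{e'}).
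\end{equation}

In the ball $h^m(P)$, choose paths $s_i$ from an interior point $o$ to the discs $h^m(D_i)$, with interiors missing $\Lambda$. In $\beta$, the path $\alpha^m_e$ is homotopic rel endpoints to $s_e$, through paths whose interiors lie in $h^m(P)-\Lambda$. By (\ref{Depth}), this homotopy avoids $\alpha^n_{e'}$ whenever $e'$ is independent of $e$. So (\ref{Same}) becomes
$${\rm lk}(\alpha^n_e,s_{e'})={\rm lk}(s_e,\alpha^n_{e'}).$$
Lemma \ref{Kampen}, applied to the paths $\alpha_e^n$, shows that $W$ is planar.
\end{proof}

To disprove the conjecture we must control every train track representative of an outer automorphism. Recall that $\phi\in{\rm Out}(F_n)$ is {\it fully irreducible} if no positive power preserves the conjugacy class of a non-trivial proper free factor. Given a train track map $a$ for $\phi$, the {\it attracting lamination} is the set of lines each of whose segments occurs in some $a^p(\varepsilon)$. As a set of pairs of points of $\bdry F_n$, it is the same for all train track maps representing positive powers of $\phi$ \cite[Section 1]{BFH}.

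\begin{proof}[Proof of Theorem \ref{False}]
For each $n\ge3$, Pfaff \cite{Pf} constructs a fully irreducible $\phi\in{\rm Out}(F_n)$ with a train track map on a rose whose stable Whitehead graph is the complete graph $K_{2n-1}$. The map has no periodic Nielsen paths, so $\phi$ has no non-trivial periodic conjugacy class. Lift a power of this map so that it fixes a vertex and the periodic directions there. Iterating these directions gives rays with distinct endpoints $X_1,\dots,X_{2n-1}\in\bdry F_n$. The $X_i$ are fixed by an automorphism $\Psi$ representing a power of $\phi$, and any two of them are joined by a leaf of the attracting lamination.

Let $a$ be any irreducible train track map for a positive power of $\phi$, on a tree with the Perron--Frobenius metric. Some lift $a'$ of a power of $a$ is equivariant with respect to a power of $\Psi$. It maps each leaf $(X_i,X_j)$ onto itself by an expanding homothety, so it has exactly one fixed point on that line. It also fixes the point common to the three lines joining $X_i,X_j,X_k$. Therefore all these triple points coincide. At this vertex the directions toward the $X_i$ are distinct and fixed, and each turn between them is crossed by a leaf. So $a$ has a stable Whitehead graph containing $K_5$.

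Let $M$ be the sphere body of genus $n$, and let $f$ induce $\phi$; such an $f$ exists by \cite{La1}. For the genus $n$ splitting, $\pi_1(H)\to\pi_1(M)$ is an isomorphism. By Theorem \ref{Planar}, if a representative of $f^k$, $k\ge1$, restricts to a train track automorphism of $H$, then it has no embedded dual lamination.

It remains to check the hypothesis of the conjecture. Apply Theorem \ref{Realize} to a train track map for $\phi^k$. All vertices are trivial, so the splitting has genus $n$, and we obtain a train track automorphism $g$ of $H$. Suppose that a power of $g$ preserved an essential curve in $\bdry H$ up to isotopy. The curve would either give a non-trivial periodic conjugacy class, or bound a disc and give a periodic proper free factor. Hence $g|_{\bdry H}$ is pseudo-Anosov. A closed reducing surface is the interior boundary of an invariant compression body, and the handlebodies inside it would also give periodic proper free factors. So $g$ is generic. In the conventions of \cite{CO}, every positive power of $f^{-1}$ is a counterexample.
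\end{proof}

\section{Closed leaves, the Tameness Theorem}\label{Tameness}

We will orient the lamination, arrange that it winds around an axis through each point of $O$, and then open that point into a circle. The second step is Alexander's braiding trick \cite{Al}, applied to a lamination.

\begin{lemma}\label{Braid}
Let $R$ be a closed 3-manifold with an open book decomposition. Let $L\subset R$ be a compact oriented 1-dimensional lamination, having smooth flat charts with totally disconnected transversals. Then after a smooth ambient isotopy, $L$ misses the binding and is positively transverse to the pages.
\end{lemma}

\begin{proof}
A partition of unity gives a smooth vector field which is non-zero and positively tangent along $L$. Choose finitely many transverse discs, with boundaries missing $L$, which together meet every half-leaf. They can be made disjoint by replacing them with many small discs and pushing these along the flow. Thicken them to disjoint flow boxes. By the disc theorem we may assume that these boxes, slightly lengthened, are small and miss the binding, that their level discs lie in pages, and that their flow lines cross the pages positively.

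The rest of $L$ is a compact, totally disconnected family of arcs running from box to box. Enclose it in finitely many disjoint flow tubes whose sides miss $L$. The cores of the tubes are disjoint arcs, positively transverse to the pages near their ends.

Apply Alexander's trick to the cores. By general position they miss the binding and consist of positive and negative segments. A point of a negative segment can be joined to the binding by an arc in its page which misses the boxes and the rest of the cores, since these meet the page in finitely many discs and points. The arc thickens to a triangle based on a short subsegment, with apex just beyond the binding. Pushing the subsegment across the triangle replaces it by a positive arc. Finitely many such moves, followed by smoothing, make all cores positively transverse. Extend this isotopy to $R$, fixing the lengthened boxes.

In a tube $D^2\times I$, now move each leaf $s\mapsto(z,s)$ to $s\mapsto(\epsilon(s)z,s)$. Here $\epsilon$ equals $1$ at the ends, and equals a small constant outside the lengthened boxes. Within those boxes the page depends only on $s$, and elsewhere the new leaves are $C^1$-close to the core. So all leaves are positively transverse.
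\end{proof}

\begin{proof}[Proof of Theorem \ref{Tame}]
Let $f$ be in standard form over an irreducible train track map with $\lambda>1$.

We first orient the lamination. Choose disjoint round discs $D^+,D^-\subset\intr(D^2)$. In each handle, call $D^\pm\times[0,1]$ the two {\it lanes}, oriented by $\pm\bdry/\bdry t$. Compose $f$ with a diffeomorphism which has the form $k\times{\rm id}$ on each handle, and which is damped to the identity in a thin collar missing $f(B)$. Choose $k$ so that whenever the image of a lane crosses a handle, it does so inside the lane with the matching orientation, by a contracting similarity on the disc factor. This diffeomorphism is isotopic to the identity and preserves $\Lambda$.

Let $U'$ be the union of the lanes. Then $f(B\cup U')\subset B\cup U'$. Repeat the construction of $\Omega$ in Proposition \ref{Lam} with $U'$ in place of $U$, giving both lanes over $e$ the weight $y_e$. The weights are consistent: at each crossing of $a(e)$ over $e'$, each lane over $e'$ receives exactly one of the two lanes over $e$. We obtain an oriented invariant measured lamination $\Omega'$ satisfying 1). It has smooth flat charts with totally disconnected transversals, each of its leaves meets $\Lambda$, and $\Omega'\cup Y\cup O$ is closed.

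Now let $o\in O$ have period $r$, and put $h=f^r$. The basin of attraction of $o$ misses $\Lambda$ and $Y$. By (S3) it can be identified with $\mathbb R^3$ so that $h(x)=\kappa(x_1,x_2,\pm x_3)$. Use cylindrical coordinates $(\rho,\theta,x_3)$. The half-planes of constant $\theta$ descend to an open book on the closed manifold $R=(\mathbb R^3-0)/h$, and $\Omega'$ descends to a compact oriented lamination in $R$.

Apply Lemma \ref{Braid}, lift the isotopy, and use the result to change coordinates. The change commutes with $h$ and is continuous at $0$. In the new coordinates $h$ has the same formula, while $\Omega'$ misses the $x_3$-axis and $d\theta>0$ on its leaves.

We next open $o$ into a circle. Let $h'$ be the time-one map of the vector field
$$(\log\kappa)\Big(u(\rho,x_3)\frac{\bdry}{\bdry\rho}+x_3\frac{\bdry}{\bdry x_3}\Big),$$
followed by the reflection in $x_3=0$ if $h$ reverses orientation. We choose $u$ even in $x_3$ and zero on the axis, so that the field is smooth, and with $u=\rho$ outside a very small ball. For small $|x_3|$ we require $u$ to depend only on $\rho$, to be negative on an interval $(0,\rho_0)$, to be positive for $\rho>\rho_0$, and to equal $\rho-\rho_0$ near $\rho_0$. Then $h'$ preserves $\theta$, and its iterates carry any compact set missing the axis uniformly toward the circle
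$$c=\{\rho=\rho_0,\ x_3=0\}.$$

Replace $f$ by $h'h^{-1}\circ f$. This is an isotopy supported near $o$, and it makes $h'$ the first return map. Choose a small round ball $\Delta$ about $0$ such that $h(\Delta)$ contains the support of $h'h^{-1}$ in its interior. Let $K$ be the intersection of $\Omega'$ with the closed shell between $\bdry\Delta$ and $h(\bdry\Delta)$. Inside $\Delta$, replace $\Omega'$ by
$$c\cup\bigcup_{n\ge0}(h')^n(K).$$
This set is compact, and $d\theta>0$ on all its leaves. Make the corresponding replacement in $f^i(\Delta)$ for $0<i<r$, and do the same for each orbit in $O$. The result $\Omega^*$ is invariant, $\Omega^*\cup Y$ is closed, and 3) holds. Away from the new circles, flat charts and a measure satisfying 1) are transported from $\Omega'$.

It remains to examine $c$. Use coordinates $(\theta,z)$, with $z=\rho-\rho_0+ix_3$, on a small solid torus $V$ about $c$. There $h'$ is $(\theta,z)\mapsto(\theta,\kappa z)$ or $(\theta,\kappa\bar z)$. The quotient of $V-c$ by $h'$ is a closed manifold, in which $\Omega^*$ gives a compact lamination with smooth flat charts. A partition of unity on the quotient yields a smooth $h'$-invariant vector field
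$$\frac{\bdry}{\bdry\theta}+\xi(\theta,z)$$
on $V-c$, tangent to $\Omega^*$, with $\xi$ tangent to the $z$-discs. Invariance gives $\xi(\theta,\kappa^2z)=\kappa^2\xi(\theta,z)$. So $\xi$ has bounded first derivatives, and it extends by zero on $c$ to a Lipschitz field. The extended field has a continuous local flow, and $\Omega^*\cap V$ is a union of its orbits. Its flow boxes are flat charts at the points of $c$.

Finally, a meridian disc of $V$, with its center removed, is the union of the forward $h'$-images of a compact annulus. Their measures form a geometric series with ratio $\lambda^{-r}$. Giving $c$ mass zero therefore extends the transverse measure to a locally finite one on $\Omega^*$.
\end{proof}

By Remark \ref{General}, this proof applies to every train-track generic automorphism of a sphere body. All the isotopies are rel $F$, so the automorphisms of the two handlebodies remain train-track generic.

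\begin{thebibliography}{99}

\bibitem{Al} J.~W. Alexander. A lemma on systems of knotted curves. {\em Proc. Nat. Acad. Sci. USA}, 9:93--95, 1923.

\bibitem{BF} M.~Bestvina and M.~Feighn. Bounding the complexity of simplicial group actions on trees. {\em Invent. Math.}, 103:449--469, 1991.

\bibitem{BFH} M.~Bestvina, M.~Feighn, and M.~Handel. Laminations, trees, and irreducible automorphisms of free groups. {\em Geom. Funct. Anal.}, 7:215--244, 1997.

\bibitem{BH} M.~Bestvina and M.~Handel. Train tracks and automorphisms of free groups. {\em Ann. of Math.}, 135:1--51, 1992.

\bibitem{Bon} F.~Bonahon. Cobordism of automorphisms of surfaces. {\em Ann. Sci. \'Ecole Norm. Sup.}, 16:237--270, 1983.

\bibitem{BT} C.~Bregman and B.~Tshishiku. Sphere decomposition for finite subgroups of 3-manifold mapping class groups. arXiv:2610.31798, 2026.

\bibitem{Ca} L.~N. Carvalho. Tightness and efficiency of irreducible automorphisms of handlebodies, I and II. arXiv:math/0408353 and arXiv:1211.0204.

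\bibitem{CO} L.~N. Carvalho and U.~Oertel. A classification of automorphisms of compact 3-manifolds. arXiv:math/0510610, 2005.

\bibitem{CT} D.~J. Collins and E.~C. Turner. Efficient representatives for automorphisms of free products. {\em Michigan Math. J.}, 41:443--464, 1994.

\bibitem{FM} S.~Francaviglia and A.~Martino. Stretching factors, metrics and train tracks for free products. {\em Illinois J. Math.}, 59:859--899, 2015.

\bibitem{HM} M.~Handel and L.~Mosher. Relative free splitting complexes III: stable translation lengths and filling paths. arXiv:2503.07532, 2025.

\bibitem{Ha} A.~Hatcher. Homological stability for automorphism groups of free groups. {\em Comment. Math. Helv.}, 70:39--62, 1995.

\bibitem{La1} F.~Laudenbach. Sur les 2-sph\`eres d'une vari\'et\'e de dimension 3. {\em Ann. of Math.}, 97:57--81, 1973.

\bibitem{La2} F.~Laudenbach. {\em Topologie de la dimension trois: homotopie et isotopie}. Ast\'erisque 12, 1974.

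\bibitem{Ly} R.~A. Lyman. Train track maps on graphs of groups. {\em Groups Geom. Dyn.}, 16:1389--1422, 2022.

\bibitem{Oe} U.~Oertel. Automorphisms of 3-dimensional handlebodies. {\em Topology}, 41:363--410, 2002.

\bibitem{Pf} C.~Pfaff. Ideal Whitehead graphs in ${\rm Out}(F_r)$ II: the complete graph in each rank. {\em J. Homotopy Relat. Struct.}, 10:275--301, 2015.

\bibitem{Sch} M.~Scharlemann. Heegaard splittings of compact 3-manifolds. In {\em Handbook of Geometric Topology}, pages 921--953. North-Holland, 2002.

\bibitem{SS} M.~Shub and D.~Sullivan. Homology theory and dynamical systems. {\em Topology}, 14:109--132, 1975.

\bibitem{St} J.~Stallings. Topology of finite graphs. {\em Invent. Math.}, 71:551--565, 1983.

\bibitem{Tu} W.~T. Tutte. Toward a theory of crossing numbers. {\em J. Combinatorial Theory}, 8:45--53, 1970.

\end{thebibliography}

\end{document}
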